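\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{Recovering the Supremum of a Gaussian Process\\ from Few Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nadimpalli (2026) proved that the supremum of a centered Gaussian process is within $\eps$ times its mean, in $L^2$, of a shifted maximum of $\exp(O(1/\eps^2))$ of its variables. We show that it suffices to observe $\exp(O(\sqrt{\log(1/\eps)}/\eps))$ of the variables, while still using a maximum of $\exp(O(1/\eps^2))$ affine functions of them. In $L^p$ the two exponents are $(p+\sqrt{p\log(1/\eps)})/\eps$ and $p/\eps^2$. The second is optimal for every $p$, even if the affine functions are arbitrary. The first is optimal for $p\ge\log(1/\eps)$, and within a factor $\sqrt{\log(1/\eps)}$ of optimal for smaller $p$.

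As consequences, the optimal dimension in the junta theorem for norms over Gaussian space is $\exp(\Theta(\log(1/\eps)/\eps))$, convex sets of geometric width $r$ can require $\exp(\Omega(r^4/\eps^2))$ halfspaces to approximate in Gaussian measure, and convex sets in $\R^n$ can require $2^{\Omega(n)}$ halfspaces at constant error. The upper bound combines a basis-free use of hypercontractivity with Ehrhard's inequality.
\end{abstract}

\section{Introduction}

How much of a Gaussian process must one see in order to know its supremum? We give a dimension-free answer, which is sharp when the supremum is wanted with high probability.

\paragraph{Suprema of Gaussian Processes.}
For a bounded set $T\subseteq\R^n$ and $g\sim N(0,I_n)$, write
\[
X_t:=g\cdot t,\qquad M_T(g):=\sup_{t\in T}X_t,\qquad w(T):=\E M_T(g).
\]
Every finite centered Gaussian process has this form. We measure errors in units of the \emph{Gaussian width} $w(T)$.

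\paragraph{Sparsification of Gaussian Processes.}
De, Nadimpalli, O'Donnell, and Servedio~\cite{DNOS} discovered that $M_T$ is within $\eps\,w(T)$ in $L^1$ of $\max_{u\in U}\{X_u+c_u\}$, for a set $U\subseteq T$ of size $\exp\exp(O(1/\eps))$. Nadimpalli~\cite{Nad} reduced the size to $\exp(O(1/\eps^2))$ for $L^2$ error, and to $\exp(O(p/\eps^2))$ for $L^p$ error. That paper also shows that the $L^2$ bound is tight for approximators of this form.

The size of $U$ measures two different things: the number of variables that are \emph{observed}, and the number of affine \emph{pieces} in the formula that combines them. The lower bound of~\cite{Nad} settles neither quantity by itself, because it relies on the slopes of the pieces lying in $T$. For unrestricted approximators, the lower bounds of~\cite[Section~6]{DNOS} have the form $\exp(\eps^{-\Omega(1)})$.

\paragraph{This Work: Fewer Observations.}
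Our main result is that the two quantities have different exponents. Most of the variables $X_u$ need not be observed, and can be replaced by their linear predictions from a much smaller subprocess.

\begin{theorem}\label{thm:main}
Let $T\subseteq\R^n$ be bounded, $p\ge2$, and $0<\eps<1/2$. There are sets $S,U\subseteq T$ and real numbers $\{c_u\}_{u\in U}$ with
\[
|S|\le\exp\Bigl(O\Bigl(\frac{p+\sqrt{p\log(1/\eps)}}{\eps}\Bigr)\Bigr),
\qquad
|U|\le\exp\Bigl(O\Bigl(\frac{p}{\eps^2}\Bigr)\Bigr),
\]
such that
\[
\Bigl\|\,\sup_{t\in T}X_t-\max_{u\in U}\bigl\{\E[X_u\mid (X_s)_{s\in S}]+c_u\bigr\}\Bigr\|_{L^p}\le\eps\, w(T).
\]
\end{theorem}

The result of~\cite{Nad} gives this conclusion with $S=U$. For $p=2$, Theorem~\ref{thm:main} lowers $\log|S|$ from $1/\eps^2$ to $\sqrt{\log(1/\eps)}/\eps$ and keeps the bound on the number of pieces. Our lower bounds place no restriction on the directions used by the approximator.

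\begin{theorem}\label{thm:lower}
There is a universal $\eps_0>0$ such that the following hold for all $p\ge1$ and $0<\eps<\eps_0$.
\begin{enumerate}
\item[(a)] For some bounded $T$, every function $F$ of $D$ linear forms in $g$ with $\|M_T-F\|_{L^p}\le\eps\,w(T)$ has $D\ge\exp(\Omega(p/\eps))$.
\item[(b)] For some bounded $T$, every maximum $F$ of $N$ affine functions with $\|M_T-F\|_{L^p}\le\eps\,w(T)$ has $N\ge\exp(\Omega(p/\eps^2))$.
\end{enumerate}
Both statements remain true if $F$ may use additional randomness independent of $g$.
\end{theorem}

Both exponents in Theorem~\ref{thm:main} are therefore optimal when $p\ge\log(1/\eps)$. This is the range needed for error $\eps\,w(T)$ with failure probability $\delta\le\eps$, for which $\exp(O(\log(1/\delta)/\eps))$ observations suffice. For fixed $p$ the number of pieces is optimal, but a factor $\sqrt{\log(1/\eps)}$ separates our bounds on $\log|S|$. We expect the lower bound to be the truth, and we have not proved this. Part (b) also shows that the centered sparsifiers of~\cite[Section~3.3]{Nad}, which use new points and new dimensions, have optimal size.

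\subsection{Applications}

\subsubsection{An Optimal Junta Theorem for Norms}
A \emph{$k$-junta norm} is a function $\nu(\pi_Ex)$, where $\pi_E$ is the orthogonal projection onto a subspace $E$ of dimension at most $k$ and $\nu$ is a norm on $E$. The next theorem was proved with $k=\exp\exp(O(1/\eps^3))$ in~\cite{DNOS} and with $k=\exp(O(\log(1/\eps)/\eps^4))$ in~\cite{Nad}.

\begin{theorem}\label{thm:norm}
For every norm $\psi$ on $\R^n$ and $0<\eps<1/2$, there is a $k$-junta norm $\phi$ with
\[
k\le\exp\Bigl(O\Bigl(\frac{\log(1/\eps)}{\eps}\Bigr)\Bigr)
\qquad\text{and}\qquad
\Pr\Bigl[1-\eps\le\frac{\psi(g)}{\phi(g)}\le1+\eps\Bigr]\ge1-\eps.
\]
For all sufficiently small $\eps$, some norm requires $k\ge\exp(\Omega(\log(1/\eps)/\eps))$.
\end{theorem}

\subsubsection{Polyhedral Approximation of Convex Sets}
A convex set has \emph{geometric width} at most $r$ if it is an intersection of halfspaces whose boundaries are within distance $r$ of the origin. We say that $L$ \emph{$\eps$-approximates} $K$ if $\Pr[g\in K\triangle L]\le\eps$. By~\cite{Nad}, sets of geometric width $r$ are $\eps$-approximated by intersections of $\exp(\widetilde O(r^4/\eps^2))$ halfspaces, and $\exp(\Omega(r^2))$ halfspaces can be needed. For general convex sets in $\R^n$ and constant error, De, Nadimpalli, and Servedio~\cite{DNS} proved the bounds $n^{O(n)}$ and $2^{\Omega(\sqrt n)}$. The example behind Theorem~\ref{thm:lower}(b) closes both gaps, up to logarithmic factors in the exponent.

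\begin{theorem}\label{thm:polytope}
There is a universal $\eps_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] For all large $n$, some convex set in $\R^n$ needs $2^{\Omega(n)}$ halfspaces to be $\eps_0$-approximated.
\item[(b)] For all $r\ge3$ and $0<\eps\le\eps_0$, some convex set of geometric width at most $r$ needs $\exp(\Omega(r^4/\eps^2))$ halfspaces to be $\eps$-approximated.
\end{enumerate}
\end{theorem}

\subsection{Technical Overview}

Let $w(T)=1$. We seek a subspace $E$ of dimension $e^{O(\beta)}$ such that, writing $g=x+y$ with $x\in E$ and $y\perp E$, resampling $y$ changes $M_T$ by about $1/\beta$. It is easy to choose $E$ so that every direction orthogonal to $E$ has influence $e^{-C\beta}$. On the Boolean cube, one would now apply hypercontractivity to each partial derivative and sum over coordinates. Here there is no preferred basis, and the sum can be as large as a power of $n$.

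We apply hypercontractivity to the derivatives along the \emph{points of the index set} instead. By~\cite{Nad} we may assume that there are only $e^m$ points, with $m$ polynomial in $\beta$. A maximum over $e^m$ terms is controlled by an $L^m$ norm, which the Ornstein--Uhlenbeck semigroup reaches in time $\frac12\log m$. So a vector field with values in the convex hull of the points and with tiny covariance must oscillate rapidly (Lemma~\ref{lem:principal}).

Applying this to $\nabla_yM_T$ is not enough, since that field might oscillate in $x$ rather than in $y$. We therefore tilt the Gaussian measure towards the event that $M_T$ exceeds its conditional mean, and apply the lemma to the gradient of the log-density as noise is added to $y$. This bounds the conditional entropy of the tilt by its Fisher information. Convexity then enters twice. After a smoothing step, it bounds the Fisher information in terms of the width. Through Ehrhard's inequality, it shows that a large deviation forces a large conditional entropy.

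For Theorem~\ref{thm:lower}(b) we perturb the Euclidean norm by a random cubic form. The Hessian of the result has a traceless part of high rank that varies with the point. At a typical point, this part nearly vanishes on all of any $e^{cn}$ prescribed directions. The Sudakov--Fernique inequality then shows that a maximum of $e^{cn}$ affine functions cannot imitate it.

\subsection{Related Work}

The closest works are~\cite{DNOS,Nad}, and we use the theorem of~\cite{Nad} as a first step. Deducing a junta theorem from small influences and hypercontractivity is the method of Friedgut~\cite{Fri}, building on Kahn, Kalai, and Linial. Feldman and Vondr\'ak~\cite{FV} carried it out for maxima of nonnegative linear functions on the cube. For norms of Gaussian vectors, Tikhomirov~\cite{Tik} and Paouris and Valettas~\cite{PV} used Talagrand's $L^1$--$L^2$ inequality in a suitable basis to obtain deviation bounds $n^{-c\eps}$ after a linear change of variables. Controlling Fisher information by the Gaussian width of a set of gradients is an idea of Eldan~\cite{Eld}. Our use of Ehrhard's inequality follows Valettas~\cite{Val}.

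\section{Preliminaries}

We write $\gamma$ for the standard Gaussian measure, $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the $L^p$ norm, and $Z$ for a standard normal variable. The letters $c,C$ denote positive universal constants, and $\Ent u:=\E[u\log u]-\E u\log\E u$.

Given a subspace $E$, we write $g=x+y$ with $x=\pi_Eg$ and $y=\pi^\perp g$. We put $g':=x+y'$, where $y'$ is an independent copy of $y$, and $f_E:=\E[f(g)\mid x]$. The operator $\cL:=g\cdot\nabla-\Delta$ satisfies $\E[u\,\cL v]=\E[\nabla u\cdot\nabla v]$. A function is \emph{tame} if it is smooth and each of its derivatives of positive order is bounded.

\subsection{Gaussian Processes}

If $f$ is $\ell$-Lipschitz, then $\E e^{\lambda(f-\E f)}\le e^{\lambda^2\ell^2/2}$ for all real $\lambda$; we call this \emph{concentration}. By Sudakov's minoration, $T$ contains an $r$-net of size at most $\exp(Cw(T)^2/r^2)$. The Sudakov--Fernique inequality~\cite[Theorem~2.2.3]{AT} states that if Gaussian vectors $Y,Y'$ have the same mean and $\E(Y_i-Y_j)^2\le\E(Y_i'-Y_j')^2$ for all $i,j$, then $\E\max_iY_i\le\E\max_iY_i'$.

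\begin{theorem}[{\cite[Theorem~1 and Section~3.3]{Nad}}]\label{thm:nad}
For bounded $T$, $p\ge2$, and $0<\eps<1$, there are $U\subseteq T$ with $|U|\le\exp(Cp/\eps^2)$ and shifts $c_u\ge0$ such that $\|M_T-\max_{u\in U}\{X_u+c_u\}\|_p\le\eps\,w(T)$.
\end{theorem}

\subsection{Hypercontractivity}

We use the Gaussian logarithmic Sobolev inequality $\Ent_\gamma(u^2)\le2\E|\nabla u|^2$, and the following form of Gross's theorem.

\begin{theorem}[{\cite{Gro75,Gro93}}]\label{thm:gross}
Let $\cE$ be a symmetric Dirichlet form on a probability space, with sub-Markov semigroup $Q_t$, and let $a\ge0$. If $\Ent(u^2)\le2\cE(u)+a\|u\|_2^2$ on the domain of $\cE$, then $\|Q_tu\|_{1+e^{2t}}\le e^{a/2}\|u\|_2$ for all $t\ge0$.
\end{theorem}

\subsection{Ehrhard's Inequality}

Let $H$ be convex and Lipschitz. Ehrhard's inequality~\cite{Ehr} implies that $H(g)$ has the law of $\varphi(Z)$ for a convex, nondecreasing, Lipschitz function $\varphi:\R\to\R$; see~\cite{Val}. We need three consequences. The last is a form of the tightness of Gaussian concentration studied in~\cite{Val}.

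\begin{lemma}\label{lem:ehr}
Let $H$ be convex and Lipschitz, with $\E H=0$.
\begin{enumerate}
\item[(i)] If $\E H_+\le2t$, then $\Pr[H<-9t]\le\Pr[H>t]$.
\item[(ii)] If $\Gamma\ge0$ is smooth and nondecreasing and $\Gamma'$ has polynomial growth, then
\[
\E[H\,\Gamma'(H)]\le4\Ent\Gamma(H)+\tfrac12\E\Gamma(H).
\]
\item[(iii)] If $H'$ is an independent copy of $H$ and $1\le p\le q$, then $\|H-H'\|_p\le C\sqrt{p/q}\,\|H-H'\|_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Jensen's inequality, $\varphi(0)\le0$.

(i) We have $-\varphi(0)/2\le\E H_-=\E H_+\le2t$. Hence $\varphi(z)+\varphi(-z)\ge2\varphi(0)\ge-8t$, so $\varphi(z)<-9t$ implies $\varphi(-z)>t$.

(ii) Let $u=\Gamma\circ\varphi$. Convexity gives $z\varphi'(z)\ge\varphi(z)-\varphi(0)\ge\varphi(z)$. By integration by parts and the variational formula for entropy,
\[
\E[H\Gamma'(H)]\le\E[Zu'(Z)]=\E[(Z^2-1)u(Z)]\le4\Ent u+4\,\E u\cdot\log\E e^{(Z^2-1)/4}.
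\]
The last logarithm is $\frac12\log2-\frac14<\frac18$.

(iii) We may assume $q\ge2p$. Subtract a constant so that $\varphi(0)=0$; then $|\varphi(z)|\le\varphi(|z|)$. Let $A=\|H-H'\|_q$. Restricting the second copy of $Z$ to be negative shows that $\|\varphi(|Z|)\|_q\le4A$. Since $\Pr[|Z|>\sqrt q]\ge e^{-Cq}$, this gives $\varphi(\sqrt q)\le CA$, and by convexity $\varphi(|z|)\le CA|z|/\sqrt q$ for $|z|\le\sqrt q$. By Cauchy--Schwarz on the remaining range,
\[
\|\varphi(Z)\|_p\le CA\sqrt{p/q}+4A\,\Pr[|Z|>\sqrt q]^{1/(2p)}\le CA\sqrt{p/q}+4Ae^{-q/(4p)}.\qedhere
\]
\end{proof}

\section{Sparsification with Few Observations}

\subsection{The Principal Technical Lemma}

In the following lemma, $\Lambda$ will be negligible and $\sigma$ will be exponentially small. The conclusion is then a lower bound on the gradient of the vector field $b$.

\begin{lemma}\label{lem:principal}
Let $\nu=\rho\gamma$ be a probability measure with $\log\rho$ tame. For $a\ge0$, put
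\[
W:=\frac{\cL\sqrt\rho}{\sqrt\rho},\qquad\Lambda:=(2W-\log\rho-a)_+.
\]
Let $V\subseteq\R^n$ have $|V|\le e^m$, where $m\ge2$, and let $b:\R^n\to\conv V$ be smooth and Lipschitz. Let $I:=\E_\nu|b|^2>0$ and $\sigma:=\max_{v\in V}\|v\cdot b\|_{L^2(\nu)}$. Then
\[
I\log\frac{I}{e^{1+a/2}\sigma}\le\frac{\log m}{2}\,\E_\nu\Bigl[\|\nabla b\|_\HS^2+\tfrac12\Lambda|b|^2\Bigr].
\]
\end{lemma}

\begin{proof}
Let $\cE$ be the closure in $L^2(\nu)$ of the form $\cE(u)=\E_\nu[|\nabla u|^2+\frac12\Lambda u^2]$ on $C_c^\infty$. This is a Dirichlet form because $\Lambda\ge0$. Its domain contains the coordinates of $b$, because $\Lambda$ grows at most linearly.

For $u\in C_c^\infty$, integration by parts gives $\E_\gamma|\nabla(u\sqrt\rho)|^2=\E_\nu[|\nabla u|^2+Wu^2]$. By the logarithmic Sobolev inequality,
\begin{align*}
\Ent_\nu(u^2)&=\Ent_\gamma(u^2\rho)-\E_\nu[u^2\log\rho]\\
&\le\E_\nu\bigl[2|\nabla u|^2+(2W-\log\rho)u^2\bigr]\le2\cE(u)+a\,\E_\nu u^2.
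\end{align*}
This extends to the domain of $\cE$, so Theorem~\ref{thm:gross} applies. Let $t=\frac12\log m$, and let $Q_t$ act on $b$ coordinatewise. Since $b$ takes values in $\conv V$,
\[
\E_\nu[b\cdot Q_tb]\le\E_\nu\max_{v\in V}|Q_t(v\cdot b)|
\le e\max_{v\in V}\|Q_t(v\cdot b)\|_{L^m(\nu)}\le e^{1+a/2}\sigma.
\]
On the other hand, the spectral theorem and Jensen's inequality give
\[
\E_\nu[b\cdot Q_tb]\ge I\exp\Bigl(-\frac tI\sum_i\cE(b_i)\Bigr).
\]
Comparing the two bounds proves the lemma.
\end{proof}

\subsection{A Single Cluster}

We next treat a finite index set of small radius.

\begin{proposition}\label{prop:cluster}
There are universal constants $\beta_0$ and $C_0\ge2$ such that the following holds for $\beta\ge\beta_0$ and $q\ge\log\beta$. Let $V\subseteq\R^n$ satisfy
\[
0\in V,\qquad w(V)\le1,\qquad\max_{v\in V}|v|\le q^{-1/2},\qquad\log|V|\le\beta^4,
\]
and let $f(g)=\max_{v\in V}\{g\cdot v+c_v\}$ with $c_v\in\R$. Then there is $S\subseteq V$ with $|S|\le e^{C_0\beta}$ such that, for every subspace $E\supseteq S$,
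\[
\Pr\bigl[f(g)-f(g')>C_0q/\beta\bigr]\le e^{-q}.
\]
\end{proposition}

\begin{proof}
We will choose universal constants $C_2$, $C_1\ge50$, and $C_0\ge19C_1$, in that order. Put $t:=C_1q/\beta$. Given $x$, the difference $f(g)-f(g')$ has mean zero and is $\sqrt{2/q}$-Lipschitz in $(y,y')$. If $t>1$, the proposition follows from concentration. We therefore assume $t\le1$, so that $\beta\ge50q$.

Write $\|z\|_V:=\max_{v\in V}|z\cdot v|$. Each of $\|g\|_V$, $\|x\|_V$, $\|y\|_V$ has mean at most $2$ and is $q^{-1/2}$-Lipschitz. Hence
\begin{equation}\label{eq:normV}
\E e^{q\|g\|_V},\ \E e^{q\|x\|_V},\ \E e^{q\|y\|_V}\le e^{5q/2}.
\end{equation}

\paragraph{Step 1: Smoothing.}
Let $\tilde f=\lambda^{-1}\log\sum_ve^{\lambda(g\cdot v+c_v)}$, with $\lambda$ so large that $0\le\tilde f-f\le q/\beta$. Let $h$ be its Moreau envelope,
\[
h(z):=\min_{g}\Bigl\{\tilde f(g)+\frac{|z-g|^2}{2q}\Bigr\}.
\]
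The map $g\mapsto z=g+q\nabla\tilde f(g)$ is a diffeomorphism with derivative at least $I_n$. The minimum defining $h(z)$ is attained at this $g$, and $\nabla h(z)=\nabla\tilde f(g)$. Thus $h$ is tame, $\nabla h\in\conv V$, and $0\preceq\nabla^2h\preceq I_n/q$.

We claim that it suffices to prove
\begin{equation}\label{eq:goal-h}
\Pr[h(g)-h(g')>18t]\le e^{-8q}.
\end{equation}
Indeed, let $v=\nabla\tilde f(g)$. Then $h(g+qv)=\tilde f(g)+q|v|^2/2$ and $h(g'+qv)\le\tilde f(g')+q|v|^2/2$, so
\[
f(g)-f(g')\le h(g+qv)-h(g'+qv)+t.
\]
The map $\Phi(g,y')=(g+qv,\,y'+q\pi^\perp v)$ is a diffeomorphism with Jacobian determinant at least $1$. The Gaussian density at $\Phi(g,y')$ is at least $e^{-qR}$ times that at $(g,y')$, where $R=\|g\|_V+\|y'\|_V+1$. So every event $A$ satisfies $\E[e^{-qR}\,1_A\circ\Phi]\le\Pr[A]$. By Cauchy--Schwarz and~\eqref{eq:normV},
\[
\Pr[\Phi(g,y')\in A]\le e^{3q}\,\Pr[A]^{1/2}.
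\]
Hence \eqref{eq:goal-h} implies $\Pr[f(g)-f(g')>19t]\le e^{-q}$, as claimed.

\paragraph{Step 2: Choosing $S$.}
Write $\nabla h=\sum_vp_vv$, where the $p_v$ are the softmax weights, and let $\Sigma=\sum_v\E[p_v]\,vv^\top$. Then $\E[\nabla h\nabla h^\top]\preceq\Sigma$. Sample $D=\lfloor e^{C_0\beta}\rfloor$ independent points $v_i$ from the law $(\E p_v)_{v\in V}$. The matrix $\hat\Sigma=D^{-1}\sum_iv_iv_i^\top$ satisfies $\E\|\hat\Sigma-\Sigma\|_\HS^2\le1/D$. Let $S$ be a sample with $\|\hat\Sigma-\Sigma\|_\HS^2\le1/D$, and fix a subspace $E\supseteq S$. Since $\hat\Sigma$ vanishes on $E^\perp$,
\begin{equation}\label{eq:influence}
\E(v\cdot\pi^\perp\nabla h)^4\le\E(v\cdot\pi^\perp\nabla h)^2\le D^{-1/2}\qquad(v\in V).
\end{equation}

\paragraph{Step 3: Tilting the measure.}
Let $H:=h-h_E$, which for each $x$ is convex in $y$ with mean zero. Define
\[
\theta(r):=\log(1+e^r),\qquad\Theta:=\theta^2,\qquad\xi:=\beta(H-t),\qquad J:=\E\,\Theta'(\xi).
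\]
The function $\theta$ is convex, $0<\theta'\le\theta$, and $\log\theta$ is tame. Considering $r\le0$ and $r\ge0$ separately gives
\begin{equation}\label{eq:theta}
\Theta(r)\le(1+r_+)\Theta'(r),\qquad r_+\le\Theta'(r)\le2e^{2r-r_+}.
\end{equation}

It suffices to show that $J\le e^{-10q}$. Indeed, $\Pr[H>t]\le J/\Theta'(0)=J/\log2$, and
\[
\Pr[\E_yH_+>2t]\le\E(H-t)_+/t\le J/(\beta t)\le J.
\]
Lemma~\ref{lem:ehr}(i), applied for each $x$, then gives $\Pr[|H|>9t]\le4J$. So the probability in~\eqref{eq:goal-h} is at most $8J$.

Suppose for contradiction that $J>e^{-10q}$. Let
\[
\mathcal Z:=\E\,\Theta(\xi),\qquad\rho:=\Theta(\xi)/\mathcal Z,\qquad\nu:=\rho\gamma.
\]
We have $\mathcal Z\ge J/2$. Also $\theta(\xi)\le1+\beta|H|$ and $\|H\|_4\le Cq^{-1/2}$, so $\|\Theta(\xi)\|_2\le e^{3q}$. Therefore
\begin{equation}\label{eq:rho}
\mathcal Z\le e^{3q},\qquad\|\rho\|_2\le e^{14q}.
\end{equation}

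We now bound $W=\cL\sqrt\rho/\sqrt\rho$. Since $\Delta h\ge0$,
\[
\cL H=g\cdot\nabla h-\Delta h-x\cdot\nabla h_E+\Delta h_E\le G:=\Delta h_E+2\|x\|_V+\|y\|_V.
\]
Since $\theta''\ge0$ and $G\ge0$, it follows that
\begin{equation}\label{eq:W}
W\le\beta\,\frac{\theta'(\xi)}{\theta(\xi)}\,G\le\beta G.
\end{equation}
To control $G$, change variables by $g\mapsto g+q\nabla h_E(g)$ in the Gaussian integral:
\[
\E\Bigl[\det(I_n+q\nabla^2h_E)\exp\bigl(-q\,x\cdot\nabla h_E-q^2|\nabla h_E|^2/2\bigr)\Bigr]=1.
\]
The eigenvalues of $q\nabla^2h_E$ lie in $[0,1]$, so the determinant is at least $e^{q\Delta h_E/2}$. Thus $\E\exp(q\Delta h_E/2-q\|x\|_V)\le e^{q/2}$. With~\eqref{eq:normV} and H\"older's inequality, this yields $\E e^{cqG}\le e^q$ for a universal $c>0$. By~\eqref{eq:rho} and Cauchy--Schwarz, there is a universal $C_2\ge1$, independent of $C_1$ and $C_0$, such that
\begin{equation}\label{eq:G}
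\E_\nu(G-C_2)_+\le e^{-50q}.
\end{equation}

\paragraph{Step 4: The conditional entropy is small.}
Let $P_s$ be the Ornstein--Uhlenbeck semigroup acting on $y$ alone. Set
\[
\rho_s:=P_s\rho,\quad\nu_s:=\rho_s\gamma,\quad b_s:=\pi^\perp\nabla\log\rho_s,\quad
I_s:=\E_{\nu_s}|b_s|^2,\quad R_s:=\E_{\nu_s}\|\nabla b_s\|_\HS^2.
\]
Here $\nabla$ is the gradient in all variables. Each $\log\rho_s$ is tame, since its derivatives are polynomials in weighted averages of products of derivatives of $\log\rho$. Integration by parts gives the usual entropy and Fisher information identities
\[
\frac d{ds}\E[\rho_s\log\rho_s]=-I_s,\qquad
\frac d{ds}\E_{\nu_s}|\nabla\log\rho_s|^2=-2R_s-2I_s.
\]
Since $\rho_s\to\rho_E$ as $s\to\infty$, we obtain
\begin{equation}\label{eq:flow}
\int_0^\infty I_s\,ds=\E_x\Ent_y\rho,\qquad
2\int_0^\infty R_s\,ds\le\E_\nu|\nabla\log\rho|^2=4\,\E_\nu W.
\end{equation}

We apply Lemma~\ref{lem:principal} to $\nu_s$ and $b_s$, with $a=(2C_2+1)\beta$, $m=\beta^4$, and the set $2\beta\pi^\perp V$. This is allowed because $0\in V$ and
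\[
b_0=2\beta\,\frac{\theta'(\xi)}{\theta(\xi)}\,\pi^\perp\nabla h,\qquad
b_s=e^{-s}\frac{P_s(\rho b_0)}{P_s\rho}.
\]
In particular, $|b_s|\le2\beta e^{-s}$. Let $\sigma_s,W_s,\Lambda_s$ be the quantities in the lemma. By Jensen's inequality, \eqref{eq:influence}, and \eqref{eq:rho},
\[
\sigma_s^2\le16\beta^4\max_{v\in V}\E_\nu(v\cdot\pi^\perp\nabla h)^2\le16\beta^4e^{14q}D^{-1/4}.
\]
Hence $e^{1+a/2}\sigma_s\le e^{-2\beta}$ when $C_0$ is large enough.

Next, $\rho W=\frac12\cL\rho+|\nabla\sqrt\rho|^2$. The operator $\cL$ commutes with $P_s$, and $|\nabla\sqrt{\rho_s}|^2\le P_s|\nabla\sqrt\rho|^2$ by Cauchy--Schwarz. So $\rho_sW_s\le P_s(\rho W)\le\beta P_s(\rho G)$. Using also $(-\log\rho_s-\beta)_+\le e^{-\beta}/\rho_s$, we get
\[
\E_{\nu_s}\Lambda_s\le2\beta\,\E_\nu(G-C_2)_++e^{-\beta}\le e^{-48q}.
\]
The lemma now shows that either $I_s\le e^{-\beta}$ or $\beta I_s\le2\log\beta\,(R_s+2\beta^2e^{-48q})$. Since $\log\beta\le q$ and $I_s\le4\beta^2e^{-2s}$, in both cases
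\[
I_s\le\frac{2q}{\beta}R_s+\min\{e^{-40q},\,4\beta^2e^{-2s}\}\le\frac{2q}\beta R_s+e^{-18q-s}.
\]
By \eqref{eq:W} and \eqref{eq:G}, $4\E_\nu W\le2C_2\beta J/\mathcal Z+4\beta e^{-50q}$. Integrate over $s$, use~\eqref{eq:flow}, and multiply by $\mathcal Z\le e^{3q}$. Since $J>e^{-10q}$, the result is
\begin{equation}\label{eq:ent}
\E_x\Ent_y\Theta(\xi)\le2C_2qJ+e^{-14q}\le3C_2qJ.
\end{equation}

\paragraph{Step 5: Applying Ehrhard's inequality.}
For each $x$, apply Lemma~\ref{lem:ehr}(ii) with $\Gamma(r)=\Theta(\beta(r-t))$. Since $\beta H=\xi+C_1q$, averaging over $x$ and using \eqref{eq:theta} and \eqref{eq:ent} gives
\[
\E[(\xi+C_1q)\Theta'(\xi)]\le12C_2qJ+\tfrac12\E[(1+\xi_+)\Theta'(\xi)].
\]
In terms of the probability measure $\mu:=J^{-1}\Theta'(\xi)\gamma$, this reads
\[
\E_\mu[2\xi-\xi_+]\le1+(24C_2-2C_1)q.
\]
The relative entropy of $\mu$ with respect to $\gamma$ is nonnegative. So by~\eqref{eq:theta},
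\[
\log J\le\E_\mu\log\Theta'(\xi)\le\log2+1+(24C_2-2C_1)q.
\]
For $C_1$ large enough, this contradicts $J>e^{-10q}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first show that one set of observations works for all moments.

\begin{theorem}\label{thm:moments}
Let $T\subseteq\R^n$ be bounded and $k\ge2$. There is $S\subseteq T$ with $|S|\le e^{Ck}$ such that, for every subspace $E\supseteq S$ and every $p\ge1$,
\[
\|M_T(g)-M_T(g')\|_p\le C\,\frac{p+\sqrt{p\log k}}{k}\,w(T).
\]
\end{theorem}

\begin{proof}
We may assume that $k$ is large and $w(T)>0$. Rescale $T$ so that $w(T)\le1$ is a small universal constant. By Sudakov's minoration, every subset of $T$ then contains a $q^{-1/2}$-net of size at most $e^{q/2}$, for every $q>0$. Theorem~\ref{thm:nad} gives $U\subseteq T$ and $F=\max_{u\in U}\{X_u+c_u\}$ with $\log|U|\le k^4$ and $\|M_T-F\|_k\le1/k$.

For each integer $q\in[\log k,k]$, take such a net of $U$. Partition $U$ into clusters $U_s$ by assigning each point to a nearest net point $s$. Then $F=\max_s\{X_s+f_s\}$, where $f_s$ is a shifted maximum with slopes in $U_s-s$. Proposition~\ref{prop:cluster}, with $\beta=k$, gives a set $S_{q,s}\subseteq U_s-s$. Let $S$ consist of all these nets, all the sets $s+S_{q,s}$, and a $k^{-1/2}$-net of $T$. Then $S\subseteq T$ and $|S|\le e^{Ck}$.

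Let $E\supseteq S$. Then $E$ contains every $S_{q,s}$, and $g\cdot s=g'\cdot s$ for every net point $s$. Hence $F(g)-F(g')\le\max_s\{f_s(g)-f_s(g')\}$. By a union bound and symmetry,
\begin{equation}\label{eq:tail}
\Pr\bigl[|F(g)-F(g')|>C_0q/k\bigr]\le2e^{-q/2}
\end{equation}
for all integers $q\in[\log k,k]$. Because of the last net, both $F$ and $M_T$ are $k^{-1/2}$-Lipschitz in $y$. Concentration therefore gives~\eqref{eq:tail} for $q>k$ as well, and it gives the theorem for $p\ge k$.

For $\log k\le p\le k$, integrating~\eqref{eq:tail} gives $\|F(g)-F(g')\|_p\le Cp/k$, and the same bound for $M_T$ follows from the triangle inequality. For $p<q:=\log k$, apply Lemma~\ref{lem:ehr}(iii) conditionally on $x$, and then Jensen's inequality in $x$:
\[
\|M_T(g)-M_T(g')\|_p\le C\sqrt{p/q}\,\|M_T(g)-M_T(g')\|_q\le C\sqrt{pq}/k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
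Apply Theorem~\ref{thm:moments} with $k=C'(p+\sqrt{p\log(1/\eps)})/\eps$, and let $E=\spn S$. Since $\log k\le\log C'+2p+2\log(1/\eps)$, a large enough $C'$ gives $\|M_T(g)-M_T(g')\|_p\le\eps\,w(T)/2$. Let $F=\max_{u\in U}\{X_u+c_u\}$ come from Theorem~\ref{thm:nad} with parameters $p$ and $\eps/2$. Then $\|M_T(g)-F(g')\|_p\le\eps\,w(T)$. By Fubini's theorem, the same bound holds for some fixed value of $y'$. For that value,
\[
F(g')=\max_{u\in U}\{x\cdot u+(y'\cdot u+c_u)\},\qquad x\cdot u=\E[X_u\mid(X_s)_{s\in S}].\qedhere
\]
\end{proof}

\section{Application: A Junta Theorem for Norms}

We prove the upper bound in Theorem~\ref{thm:norm}; the lower bound is in Section~\ref{sec:lb-obs}. A norm can be much smaller than its mean with probability $\eps$, so we work at the scale of a low quantile. Let $B$ be the Euclidean unit ball, and let $\mathsf N(K,L)$ be the number of translates of $L$ needed to cover $K$. The duality theorem of Artstein, Milman, and Szarek~\cite{AMS} states that $\mathsf N(T,rB)\le\mathsf N(B,crT^\circ)^C$ for every symmetric convex body $T$ and every $r>0$.

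\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:norm}]
Let $q=\log(10/\eps)$. Rescale $\psi$ so that $K=\{\psi\le1\}$ has Gaussian measure $e^{-q}$, and let $T=K^\circ$, so that $\psi=M_T$.

We begin with the volumetric argument of Kuelbs and Li~\cite{KL}. If points $z_i\in B$ are at $\psi$-distance more than $2q^{-1/2}$ from each other, then the sets $\sqrt q\,z_i+K$ are disjoint. By the symmetry of $K$, each has Gaussian measure at least $e^{-q/2}\gamma(K)$. Hence $\mathsf N(B,2q^{-1/2}K)\le e^{3q/2}$. By duality, $T$ splits into $e^{Cq}$ clusters $T_s$ with centers $s\in T$ and radius $r=Cq^{-1/2}$.

Each $T_s-s$ lies in $V=2T\cap rB$. The function $M_V$ is $r$-Lipschitz and is at most $2$ with probability at least $e^{-q}$. By concentration, $w(V)\le2+r\sqrt{2q}\le C$.

Apply Theorem~\ref{thm:moments} to each $T_s-s$ with $k=C'q/\eps$. Let $E$ be spanned by the centers and all the resulting sets, so that $\dim E\le\exp(O(q/\eps))$. For $C'$ large,
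\[
\|\psi-\psi_E\|_q\le\|\psi(g)-\psi(g')\|_q\le e^{C}\max_s\|M_{T_s-s}(g)-M_{T_s-s}(g')\|_q\le\eps/100.
\]
So outside an event of probability $2e^{-q}$, we have $\psi>1$ and $|\psi-\psi_E|\le\eps/30$.

It remains to make $\psi_E$ homogeneous. Let $d=\lceil C'q/\eps^2\rceil$. If $\dim E^\perp\le d$, take $\phi=\psi$. Otherwise let $z$ be the projection of $g$ onto a $d$-dimensional subspace of $E^\perp$, and set
\[
\Psi(x,\lambda):=\E_{y'}\psi(x+\lambda y'),\qquad\phi(g):=\Psi\bigl(x,|z|/\sqrt d\bigr).
\]
The function $\Psi$ is a norm on $E\oplus\R$ that is even in each argument. It therefore does not decrease when either argument is dilated by a factor at least $1$. It follows that $\phi$ is a $(\dim E+d)$-junta norm, and that $\phi/\psi_E$ lies between $1$ and $|z|/\sqrt d$. The last quantity is within $\eps/10$ of $1$ except with probability $e^{-q}$. Since $3e^{-q}\le\eps$, this completes the proof.
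\end{proof}

\section{Lower Bounds}

Additional randomness in Theorem~\ref{thm:lower} can be fixed by Fubini's theorem, so we ignore it.

\subsection{The Number of Observations}\label{sec:lb-obs}

\begin{lemma}\label{lem:cube}
Let $n$ be large, and define $a\asymp\sqrt{\log n}$ by $\Pr[|Z|>a]=1/(2n)$. If $E\subseteq\R^n$ has dimension at most $\sqrt n$ and $0<\eta\le1$, then
\[
\Pr\Bigl[\max_i|g_i|>(1+\eta)a\ \text{ and }\ \max_i|g_i'|\le a\Bigr]\ge cn^{-C\eta}.
\]
\end{lemma}

\begin{proof}
At least $n/2$ indices $i$ satisfy $|\pi_Ee_i|^2\le2/\sqrt n$. Let $Y$ count those among them with $(1+\eta)a<|g_i|\le3a$. Gaussian tail estimates give $cn^{-C\eta}\le\E Y\le1/2$, and independence gives $\E Y^2\le2\E Y$.

The event $A=\{\max_i|g'_i|\le a\}$ has probability at least $1/2$. Given $g_i=\lambda$, the vector $g'$ is Gaussian with mean $\lambda\pi_Ee_i$ and covariance $I_n-(\pi_Ee_i)(\pi_Ee_i)^\top$. For our indices and $|\lambda|\le3a$, this law is uniformly within $o(1)$ of $\gamma$ in total variation. Hence $\E[Y1_A]\ge\E Y/3$, and Cauchy--Schwarz gives $\Pr[A\cap\{Y\ge1\}]\ge\E Y/18$.
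\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a) and the lower bound in Theorem~\ref{thm:norm}]
Let $T=\{\pm e_i\}_{i\le n}$, so that $w(T)\asymp a$. Let $F$ be a function of $\pi_Eg$, where $\dim E\le\sqrt n$. Then $F(g)=F(g')$, so
\[
2\|M_T-F\|_p\ge\|M_T(g)-M_T(g')\|_p\ge\eta a\,(cn^{-C\eta})^{1/p}.
\]
With $\eta=C'\eps$ and $n=\lfloor e^{p/\eta}\rfloor$, the right side exceeds $2\eps\,w(T)$ when $C'$ is large. This proves Theorem~\ref{thm:lower}(a).

If $M_T/F\in[1-\eps,1+\eps]$ with probability at least $1-\eps$, then $M_T(g)>(1+4\eps)M_T(g')$ has probability at most $2\eps$. For small $\eps$, this contradicts Lemma~\ref{lem:cube} with $\eta=4\eps$ and $n=\lfloor\eps^{-c'/\eps}\rfloor$, where $c'$ is a small constant.
\end{proof}

\subsection{The Number of Pieces}

Let $B_1,\dots,B_n$ be symmetric $n\times n$ matrices with zero diagonal and independent random signs above it. For fixed unit vectors $u,z$, the variable $\sum_kz_k\,u^\top B_ku$ is subgaussian with constant parameter. By a union bound over nets of the two spheres, we can fix the signs so that $\|\sum_kz_kB_k\|_{\mathrm{op}}\le C\sqrt n\,|z|$ for all $z$. For a small constant $c_1>0$, the matrix $A(z):=\frac{c_1}{n}\sum_kz_kB_k$ then satisfies
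\begin{equation}\label{eq:A}
\tr A(z)=0,\qquad\|A(z)\|_{\mathrm{op}}\le\frac{|z|}{2\sqrt n},\qquad\E_{z\sim\gamma}\|A(z)\|_\HS^2=c_1^2(n-1).
\end{equation}
For $(x,z)\in\R^n\times\R^n$, define $f(0,0)=0$ and
\[
f(x,z):=\sqrt{|x|^2+|z|^2}+c_2\,\frac{\sqrt n\;x^\top A(z)x}{|x|^2+|z|^2}.
\]
The cubic form in the numerator is bounded by $1$ on the unit ball, so its first two derivatives are $O(1)$ there. On the unit sphere, the Hessian of the fraction is thus $O(1)$ in operator norm, and by homogeneity it annihilates the radial direction. The Hessian of the square root is the projection orthogonal to that direction. So for a small constant $c_2>0$, the function $f$ is convex, $1$-homogeneous, and $O(1)$-Lipschitz. Hence $f=M_T$ for a bounded $T\subseteq\R^{2n}$. Since the fraction is odd, $w(T)\le\sqrt{2n}$.

\begin{proposition}\label{prop:pieces}
There are universal constants $c_*,C_*>0$ such that, if $1\le p\le c_*n$ and $F$ is a maximum of $N\le e^{c_*n}$ affine functions on $\R^{2n}$, then
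\[
\Pr\bigl[|F-f|>\sqrt p\,\bigr]\ge e^{-C_*p}.
\]
\end{proposition}

\begin{proof}
We will choose a small $\kappa$, then a large $C_3$, and finally $c_*$ and $C_*$. Note that $n\ge1/c_*$ is large. Suppose the conclusion fails, and let $a_1,\dots,a_N$ be the $x$-components of the slopes of $F$.

\paragraph{Step 1: Fixing $z$.}
For fixed unit vectors $u,v$ and $z\sim\gamma$, the variable $u^\top A(z)v$ is Gaussian with variance at most $1/(4n)$. It exceeds $\kappa/2$ in absolute value with probability at most $2e^{-\kappa^2n/2}$. We apply this to an orthonormal basis of each $\spn(a_i,a_j)$. Also, $\|A(z)\|_\HS$ is $\frac12$-Lipschitz by~\eqref{eq:A}. A union bound, concentration, and Markov's inequality give a point $z$ such that, with $A=A(z)$,
\begin{enumerate}
\item[(i)] $|z|\le2\sqrt n$, $\|A\|_{\mathrm{op}}\le1$, and $\|A\|_\HS^2\ge c_1^2n/2$;
\item[(ii)] $|v^\top Av|\le\kappa|v|^2$ for all $i,j$ and all $v\in\spn(a_i,a_j)$;
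\item[(iii)] $\gamma\{x:|F(x,z)-f(x,z)|>\sqrt p\}\le2e^{-C_*p}$.
\end{enumerate}

\paragraph{Step 2: The function $f$ distinguishes two Gaussians.}
Put $\tau=C_3\sqrt{p/n}\le1/10$, $\eta=100\kappa\tau\le\tau$, and $\ell=\sqrt{n+|z|^2}$. Let $Y_\pm\sim N(0,I_n\pm\tau A)$. By Chebyshev's inequality, with probability at least $0.99$,
\[
|Y_\pm|^2=n+O(\sqrt n),\qquad Y_\pm^\top AY_\pm=\pm\tau\|A\|_\HS^2+O(\sqrt n).
\]
On this event, $\pm(f(Y_\pm,z)-\ell)\ge c\tau\sqrt n-O(1)$. Dividing $Y_+$ by $1+\eta$ changes $f$ by $O(\eta\sqrt n)$. So for small $\kappa$ and large $C_3$, each of
\[
f(Y_-,z)<\ell-\sqrt p,\qquad f\bigl(Y_+/(1+\eta),z\bigr)>\ell+\sqrt p
\]
holds with probability at least $0.99$.

The density of $N(0,\Sigma)$ with respect to $\gamma$ has squared $L^2$ norm $\det(I_n-(\Sigma-I_n)^2)^{-1/2}$. For the laws of $Y_-$ and $Y_+/(1+\eta)$, this is $e^{O(\tau^2n)}=e^{O(C_3^2p)}$. When $C_*$ is large, the set in (iii) therefore has probability at most $0.01$ under both laws. So the polyhedron $L=\{x:F(x,z)\le\ell\}$ satisfies
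\begin{equation}\label{eq:sep}
\Pr[Y_-\in L]\ge0.98,\qquad\Pr[Y_+\in(1+\eta)L]\le0.02.
\end{equation}

\paragraph{Step 3: The polyhedron $L$ cannot distinguish them.}
By the first bound in~\eqref{eq:sep}, each halfspace defining $L$ contains the unit ball. Thus $L=\{G\le1\}$, where $G(x)=\max\{0,\max_js_j\cdot x\}$ and each $s_j$ is a multiple of $a_j$ with $|s_j|\le1$. Concentration gives $\E G(Y_-)\le4$.

Let $\sigma=2\kappa\tau$. By (ii), for every difference $v$ of two of the vectors $0,s_1,\dots,s_N$,
\[
(1-\sigma)^2\,\E(v\cdot Y_-)^2\le\E(v\cdot Y_+)^2\le(1+\sigma)^2\,\E(v\cdot Y_-)^2.
\]
For each $b$, the function $G_b=(G-b)_+$ is a maximum of affine functions with these slopes. By the Sudakov--Fernique inequality, $\E G_b(Y_+)$ lies between $\E G_b((1-\sigma)Y_-)$ and $\E G_b((1+\sigma)Y_-)$. Hence it is within $4\sigma$ of $\E G_b(Y_-)$. Since
\[
1_{\{G>1+\eta\}}\le(G_1-G_{1+\eta})/\eta\le1_{\{G>1\}},
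\]
we conclude that $\Pr[Y_+\notin(1+\eta)L]\le0.02+8\sigma/\eta=0.18$. This contradicts~\eqref{eq:sep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Take $n=\lfloor e^{-2C_*}p/(4\eps^2)\rfloor$, so that $p\le c_*n$ for small $\eps$. If $N\le e^{c_*n}$, then Proposition~\ref{prop:pieces} gives $\|F-f\|_p\ge e^{-C_*}\sqrt p>\eps\sqrt{2n}\ge\eps\,w(T)$.
\end{proof}

\subsection{Polyhedral Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
Let $c_3>0$ be a small constant, and let $u\ge1$, $0<\lambda\le c_3/u$, and $n\ge1/c_*$. Put $d=\lceil1/\Pr[|Z|>u]\rceil$, and define
\[
k(\xi):=u+\frac1{2u}-\lambda\bigl(f(\xi)-\E f\bigr),\qquad
K:=\Bigl\{(\zeta,\xi)\in\R^d\times\R^{2n}:\max_i|\zeta_i|\le k(\xi)\Bigr\}.
\]
The set $K$ is convex. We claim that if $\eps\le c_3\lambda u$ and an intersection $L$ of $N$ halfspaces $\eps$-approximates $K$, then $N>e^{c_*n}$.

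Let $\mathcal I=(u,u+1/u)$. The $d$ regions $\{\zeta_i\in\mathcal I,\ |\zeta_j|\le u\text{ for }j\ne i\}$ are disjoint. We have $\Pr[|Z|\le u]^{d-1}\ge1/4$, and the normal density is at least $cu/d$ on $\mathcal I$. By averaging, we can fix $i$ and values $\zeta_j\in[-u,u]$ for $j\ne i$ with the following property. If $K_\xi$ and $L_\xi$ are the sections of $K$ and $L$ in the variable $\zeta_i$, then the length of $(K_\xi\triangle L_\xi)\cap\mathcal I$ has expectation at most $C\eps/u\le Cc_3\lambda$ over $\xi$.

By the inequalities of Markov and Chebyshev, outside an event of probability $O(c_3)$ this length is at most $\lambda$ and $k(\xi)$ lies in the middle half of $\mathcal I$. In that case $K_\xi\cap\mathcal I=(u,k(\xi)]$. Since $\lambda<1/(4u)$, the interval $L_\xi$ is then nonempty and its right endpoint is within $\lambda$ of $k(\xi)$. This endpoint is $l(\xi)$, the minimum of the at most $N$ affine upper bounds that $L$ imposes on $\zeta_i$. Hence
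\[
F:=\E f+\frac1\lambda\Bigl(u+\frac1{2u}-l\Bigr)
\]
is a maximum of at most $N$ affine functions with $\Pr[|F-f|>1]=O(c_3)$. Proposition~\ref{prop:pieces} with $p=1$ proves the claim.

For (a), take $u=1$ and $\lambda=c_3$. Then $K$ lies in dimension $2n+4$, and an odd dimension is obtained by adding an unused coordinate. For (b), take $u=r/3$, $\lambda=\eps/(c_3u)$, and $n=\lfloor u^2/\lambda^2\rfloor=\Theta(r^4/\eps^2)$; these choices are admissible for small $\eps$. Since $f=M_T$, the set $K$ is the intersection of the halfspaces
\[
\pm\zeta_i+\lambda\,t\cdot\xi\le u+\frac1{2u}+\lambda w(T)\qquad(i\le d,\ t\in T).
\]
Their normals have length at least $1$, and the right side lies between $0$ and $(\frac32+\sqrt2)u\le r$. So $K$ has geometric width at most $r$.
\end{proof}

\end{document}
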